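\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\title{{\large {\bf Exact Friedman-like equation and self-accelerating vacuum models in Finsler space-time with arbitrary anisotropy.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent {\small The variational field equation of Finsler gravity is reduced to one short Friedman-like equation for every homogeneous and isotropic Finsler space-time. No weak field, osculating or separation assumption is made. For flat vacuum models with separated variables a first integral is found and the accelerating solutions are studied up to the light cone. The exponentially expanding solution, previously obtained numerically, is proved to exist and to be unique, and the same is proved for every power law $a\propto t^{1/\epsilon}$, $0<\epsilon\le1$. All these models reach their light cone at finite momentum, with divergent curvature and a universal exponent $\sqrt3$. A further solution is constructed whose light cone lies at infinite momentum. It is of phantom type, with $-19/15<w_{\rm eff}<-1$.
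\newline\newline {\bf Key words}: Finsler Geometry, Cosmology, Gravitation}
\end{abstract}

\section{Introduction}

A metric which depends on direction as well as position can modify the expansion of the universe. Stavrinos, Kouretsis and Stathakopoulos \cite{SKS} added a weak Randers term $u_0(t)y^0$ to the Robertson-Walker length element and obtained, for a fluid of density $\varrho$,
\begin{equation}
H^2+Hz_t=\frac{8\pi G}{3}\varrho-\frac{k}{a^2},\qquad z_t=\frac{du_0}{dt}. \label{old}
\end{equation}
The extra term can drive acceleration without a cosmological constant, and for $k=0$ it reproduces the DGP expansion law \cite{BS}. Osculating models have since been developed for Randers and Kropina metrics \cite{Hama,Bouali}. In these models the dependence of the metric on direction is chosen in advance, and Einstein's equations are imposed along one vector field.

The variational equation of Finsler gravity \cite{CS,PW,HPV19} holds in every timelike direction, so it governs the anisotropy itself. Its natural source is a kinetic gas \cite{HPV20}. Cosmological solutions of Landsberg type are known \cite{Heefer,FS,PV}. The work closest to the present one is that of Pfeifer, Voicu, Friedl-Sz\'asz and Popovici-Popescu \cite{PVFP}. They remark that no compact form of the equation is available for a general cosmological metric, and they pass to separated variables. In vacuum they find exponential and power law scale factors, and they determine the velocity dependence of the exponential solution numerically. To know that such a scale factor belongs to a space-time, one has to follow a nonlinear equation of sixth order from the comoving direction all the way to a light cone.

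In this paper we describe the metric by its mass shell (sec.2) and express the curvature through two scale factors (sec.3). This gives the exact Friedman-like equation (\ref{FE}) for arbitrary anisotropy, spatial curvature and gas (sec.4). We then integrate it once for flat separated vacuum models, for which $\epsilon=-H_t/H^2$ is constant (sec.5), and prove the following (sec.6).

\medskip\noindent
{\bf I)} {\it For each $0\le\epsilon\le1$ there is exactly one normalized velocity profile which solves the vacuum equation and is smooth at the comoving direction. It defines a Finsler space-time, analytic inside its light cone. The cone is reached at finite momentum, the curvature diverges there, and the metric function has the expansion (\ref{root3}), whose exponent $\sqrt3$ does not depend on $\epsilon$.}

\medskip\noindent
{\bf II)} {\it For some $\epsilon_*\in(-2/5,0)$ the vacuum equation has a solution which is a Finsler space-time, analytic inside its light cone, and which admits particles of every momentum.}

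\medskip\noindent
The proofs use no numerical computation. The elementary inequalities on which they rest are collected in Appendices A and B.

\section{Anisotropy and the mass shell of a cosmological metric}

We use the definition of \cite{HPV22,PV}. A Finsler space-time carries a function $F(x,y)$, homogeneous of degree one in $y$, which is smooth and positive on an open connected cone in each tangent space and tends to zero on the boundary of that cone. The tensor $f_{\mu\nu}=\frac12\partial^2F^2/\partial y^\mu\partial y^\nu$ has signature $(+,-,-,-)$. Under spatial homogeneity and isotropy \cite{HPVcos}
\begin{equation}
F=y^0h(t,v),\qquad v=\sqrt{\sigma_{ij}y^iy^j}\,/\,y^0,
\end{equation}
where $\sigma_{ij}$ has constant curvature $k$ and $h$ is smooth and even in $v$. For $h>0$ the signature condition is $\partial^2h/\partial v^2<0$.

As in the study of cosmological dispersion relations \cite{Barc}, it is convenient to use the comoving momentum $p=-\partial h/\partial v$ and the energy $\omega=h+pv$. From now on $t$ and $p$ are the independent variables, and the subscripts $t,p$ denote partial derivatives. Then
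\begin{equation}
v=\omega_p,\qquad h=\omega-p\,\omega_p,\qquad \omega_{pp}>0 .
\end{equation}
The momentum $p$ is constant along geodesics. The derivative with respect to proper time, denoted by a dot, is therefore $h^{-1}\partial_t$.

If $t$ is the proper time of the comoving observers, the expansion
\begin{equation}
\omega=1+\frac{q^2}{2}-\frac{1+z(t)}{8}\,q^4+O(q^6),\qquad q=\frac{p}{a(t)}, \label{norm}
\end{equation}
defines the scale factor $a$, the Hubble parameter $H=a_t/a$ and an anisotropy parameter $z$. The FRW metric has $\omega=\sqrt{1+q^2}$ and $z=0$. The Randers metric of \cite{SKS}, built on a Robertson-Walker scale factor $a_0$, has $\omega=u_0+\sqrt{1+p^2/a_0^2}$. Passing to proper time divides this by $1+u_0$, and we find $a^2=(1+u_0)a_0^2$ and $z=u_0$. Hence $z_t$ extends the parameter of (\ref{old}) to all cosmological Finsler metrics.

\section{The two scale factors and the curvature}

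Consider a geodesic with $p>0$. The part of a spatial vector normal to the geodesic is measured by the angular metric $-F\,\partial^2F/\partial y^i\partial y^j$. Its eigenvalues with respect to $\sigma_{ij}$, along and across the motion, are
\begin{equation}
A^2=\frac{h}{\omega_{pp}},\qquad B^2=\frac{ph}{\omega_p}. \label{AB}
\end{equation}
The corresponding rates of expansion are $X=\dot A/A$ and $Y=\dot B/B$.

The reflections in two orthogonal spatial planes through the trajectory are isometries which fix the geodesic. They split its normal bundle into three parallel lines, each preserved by the curvature operator. On each line the deviation equation reads $\ddot J=-KJ$, where $K$ is the flag curvature.

Killing fields restrict to Jacobi fields. The translation along the trajectory gives $J=A$. A transverse Killing field gives $J=Bj(\chi)$, where $\chi$ is the comoving distance, $j''=-kj$ and $\dot\chi=v/h=p/B^2$. Since $B^2\dot\chi$ is constant,
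\begin{equation}
K_\parallel=-\frac{\ddot A}{A},\qquad K_\perp=-\frac{\ddot B}{B}+\frac{kp^2}{B^4}.
\end{equation}
The Ricci curvature of a unit vector, $R=\mathrm{Ric}/F^2=K_\parallel+2K_\perp$, is thus
\begin{equation}
R=-\dot X-2\dot Y-X^2-2Y^2+\frac{2kp^2}{B^4}. \label{R}
\end{equation}
A longer expression for this scalar, in velocity variables, is given in \cite{FS,PV}.

\section{The field equation for an anisotropic universe}

\subsection{The exact Friedman-like equation}

For a gas with distribution function $\varphi$ the field equation is \cite{PW,HPV19,HPV20}
\begin{equation}
\mathcal G\equiv 3R-\tfrac12f^{\mu\nu}\mathrm{Ric}_{\cdot\mu\cdot\nu}
-f^{\mu\nu}\left[(\nabla P_\mu)_{\cdot\nu}+P_{\mu|\nu}-P_\mu P_\nu\right]=\kappa\varphi . \label{G}
\end{equation}
Here $P_\mu$ is the mean Landsberg tensor, and ${}_{\cdot\mu}$, ${}_{|\mu}$, $\nabla$ are the vertical, horizontal and dynamical derivatives. Our $\mathrm{Ric}$ has the sign opposite to the curvature scalar of \cite{HPV19}, and an overall sign is absorbed in $\kappa$. We need one property of $\mathcal G$, proved in \cite{HPV19}. If $d\Sigma$ is the canonical volume form on the bundle of timelike directions, then for variations of compact support
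\begin{equation}
\delta\int R\,d\Sigma=C_0\int\mathcal G\,\frac{\delta F}{F}\,d\Sigma , \label{var}
\end{equation}
where $C_0\ne0$ is a numerical constant.

The equation is local, so we may take the spatial sections to be compact space forms. By symmetry $\mathcal G$ depends only on $(t,p)$, and it is therefore determined by symmetric variations (compare \cite{Palais}). In our variables $d\Sigma=h\,dt\,d^3x\,d^3p$. The variation of $h$ at fixed $v$ equals that of $\omega$ at fixed $p$, so $\delta F/F=\delta\omega/h$. After a total time derivative is dropped, (\ref{R}) gives the reduced Lagrangian
\begin{equation}
\mathcal L=\frac{p^2}{h}\left[2kv^2-(\partial_t\ln A)^2-2(\partial_t\ln B)^2\right],
\end{equation}
in which the time coordinate is still arbitrary. We define
\begin{equation}
U=p^2A^2\dot X,\qquad V=2pB^2\dot Y-\frac{4kp^3}{B^2},\qquad W=p^3R+U_p-V .
\end{equation}
From (\ref{AB}), $2\delta\ln A=\delta h/h-\delta\omega_{pp}/\omega_{pp}$ and $2\delta\ln B=\delta h/h-\delta\omega_p/\omega_p$, where now $\delta h=\delta\omega-p\,\delta\omega_p$. Integration by parts, first in $t$ and then in $p$, yields
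\begin{equation}
\delta\mathcal L\simeq-p^2R\,\delta h-U\delta\omega_{pp}-V\delta\omega_p\simeq-(p^2R+W_p)\,\delta\omega .
\end{equation}
Thus $-C_0\mathcal G=R+W_p/p^2$.

The constant is fixed by the FRW metric. There $A^2=a^2+p^2$, $B=a$ and
\begin{equation}
\begin{aligned}
R&=-3(H_t+H^2)-2q^2(H_t-k/a^2),\\
A^2\dot X&=a^2H_t+p^2(H_t+H^2),\qquad B^2\dot Y=a^2H_t+p^2(H_t-H^2),\\
R+W_p/p^2&=6H^2-6H_t+12k/a^2-12q^2(H_t-k/a^2).
\end{aligned}\label{FRW}
\end{equation}
On the other hand (\ref{G}) gives $\mathcal G=3R+6(H_t+2H^2+k/a^2)$, which is half of the last line. Hence $C_0=-2$, and {\it for every homogeneous and isotropic Finsler space-time the field equation is equivalent to}
\begin{equation}
4R+pR_p+\frac1{p^2}\,\partial_p\!\left[\partial_p\big(p^2A^2\dot X\big)-2pB^2\dot Y+\frac{4kp^3}{B^2}\right]=2\kappa\varphi . \label{FE}
\end{equation}
All the Landsberg terms are included in (\ref{FE}).

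The definitions give $(\omega W-vU)_p=2\mathcal Gp^2\omega-p^2hR-vV-v_pU$. Inserting (\ref{R}) we obtain the integrated form
\begin{equation}
\omega W-vU=\int_0^p\left[2\kappa\varphi\,\omega+h\Big(X^2+2Y^2+\frac{2kp^2}{B^4}\Big)\right]p^2dp ,
\end{equation}
which contains the energy of the gas, the squared expansion rates and the spatial curvature, as the usual Friedman equation does.

\subsection{The parameter $z_t$ without linearization}

The term with $z$ in (\ref{norm}) adds $3zq^2/4$ to $\ln A$ and $zq^2/4$ to $\ln B$, up to $O(q^4)$. It does not change $h$ at this order, nor $R$ at $p=0$. It therefore adds $3p^2Z/4$ to $A^2\dot X$ and $p^2Z/4$ to $B^2\dot Y$ in (\ref{FRW}), where
\begin{equation}
Z=2H_tz+a^2(z/a^2)_{tt}=z_{tt}-4Hz_t+4H^2z .
\end{equation}
At $p=0$ Eq.(\ref{FE}) becomes
\begin{equation}
H^2-H_t+\frac{2k}{a^2}+5\left(H^2z-Hz_t+\frac{z_{tt}}4\right)=\frac{\kappa}{3}\,\varphi(t,0). \label{FE0}
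\end{equation}
This holds for anisotropy of any size. A coupling $Hz_t$ is present, as in (\ref{old}). Eq.(\ref{old}) is not a limit of (\ref{FE0}), since it comes from a different field equation.

\subsection{Smooth light cones}

Smoothness at the light cone is known to restrict the solutions strongly \cite{JSV,PV}. Its effect on the expansion can be read from (\ref{FE}). Suppose that $L=h^2$ extends smoothly across the cone with $L'=\partial L/\partial v\neq0$. Then $p^{-2}=4L/L'^2$ is a coordinate there and $\omega/p=v-2L/L'$ is smooth in $(t,p^{-2})$. After a change of time coordinate
\begin{equation}
\omega=\frac p{a_c}+\frac{a_c}{2p}+O(p^{-3}),
\end{equation}
which defines a scale factor $a_c$ on the cone and its Hubble parameter $H_c$. The functions $h,A,B$ differ from their FRW values by factors $1+O(p^{-2})$, smooth in $(t,p^{-2})$. Hence $U=O(p^4)$, $V=O(p^3)$ and
\begin{equation}
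\mathcal G=-6(p/a_c)^2\left(\partial_tH_c-k/a_c^2\right)+O(1).
\end{equation}
For any bounded $\varphi$ the bracket must vanish, so $H_c^2+k/a_c^2$ is constant. Thus {\it a smooth light cone expands like an empty universe, with a cosmological constant arising as a constant of integration.} The solutions below do not have such a cone.

\section{Vacuum models with separated variables}

The ansatz of \cite{PVFP} is, in our notation, $\omega=\omega(q)$. Then $z$ is constant and (\ref{FE0}) gives in vacuum
\begin{equation}
H_t=\frac{2k}{a^2}-\epsilon H^2,\qquad \epsilon=-1-5z .
\end{equation}
An accelerating exponential or power law requires $k=0$, which we now assume, together with $H>0$. The scale factor is proportional to $t^{1/\epsilon}$, $\exp(Ht)$ or $(-t)^{1/\epsilon}$ according as $\epsilon$ is positive, zero or negative. It accelerates for $\epsilon<1$, and $w_{\rm eff}=-1+2\epsilon/3$. We study the range
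\begin{equation}
-2/5\le\epsilon\le1,\qquad c\equiv4-2\epsilon\in[2,24/5].
\end{equation}

\subsection{A first integral}

Let $D=q\,d/dq$, so that $\partial_t=-HD$ on functions of $q$. We put
\begin{equation}
m=\frac{p^2}{A^2}=-D\ln h,\quad b=\frac{p^2}{B^2}=\frac{D\omega}{h},\quad
\alpha=\frac{Dm}{2m},\quad \beta=\frac{Db}{2b},
\end{equation}
and note that $Db=b+m+mb$. We also put
\begin{equation}
\begin{gathered}
m\psi=(D+\epsilon+m)\alpha,\qquad \zeta=(D+\epsilon+m)\beta,\qquad E=\alpha^2+2\beta^2,\\
\rho=m\psi+2\zeta-E,\qquad w=\rho-(D+4+2m)\psi+2\zeta/b .
\end{gathered}
\end{equation}
Then $(X,Y)=(H/h)(\alpha,\beta)$ and $(\dot X,\dot Y,R,W/p^3)=(H/h)^2(-m\psi,-\zeta,\rho,w)$. The vacuum equation reads
\begin{equation}
\Gamma\equiv\rho+(D+3+2m)w=0 .
\end{equation}
Direct differentiation gives
\begin{align*}
(D+3+m)[(c-1+cb)w]&=(c-1+cb)(\Gamma-\rho)+(cb+m)w,\\
(D+3+m)[(cb+m)\psi]&=(cb+m)(\rho-w+2\zeta/b)+(c-1-m+2\alpha)m\psi,\\
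(D+3+m)E&=2\alpha m\psi+4\beta\zeta+(c-1-m)E .
\end{align*}
We add the first two lines, subtract the third and use $2\beta=1+m+m/b$. The result is
\begin{equation}
D\big(q^3\mathcal C/h\big)=(c-1+cb)\,q^3\Gamma/h,\qquad
\mathcal C=(c-1+cb)w+(cb+m)\psi-E .
\end{equation}
For a smooth metric $\mathcal C=O(q^{-2})$ as $q\to0$. Hence {\it the vacuum equation is equivalent to $\mathcal C=0$.}

\subsection{The dynamical system}

We introduce
\begin{equation}
r=\frac1{1+b},\quad s=1-r,\quad n=\frac ms,\quad e=\frac{Dn}{2n},\quad
\gamma=\frac c{c-r},\quad\mu=\frac{c-1}{c-r}.
\end{equation}
These satisfy $\beta=(n+1)/2$, $\alpha=\beta r+e$, $\zeta=ne+(\epsilon+ns)\beta$ and $\gamma s=1-\mu r$. Solving $\mathcal C=0$ for $D\psi$ we get
\begin{equation}
(D+\lambda)\psi=2\zeta/s-\gamma E,\qquad \lambda=4+2ns-2\beta\gamma s .
\end{equation}
Write $\psi=\psi_0+g$ with $\psi_0=\beta r(\epsilon-s)/(ns)$, for which $nsD\psi_0=r[e(s-\epsilon)+2\beta^2(s^2-\epsilon)]$. We arrive at the autonomous system
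\begin{equation}
Dr=-2\beta rs,\quad Dn=2ne,\quad De=nsg-(n+\epsilon)e,\quad Dg=S-\lambda g . \label{sys}
\end{equation}
The source is $S=2\zeta/s-\gamma E-(D+\lambda)\psi_0$. Collected in powers of $e$, it is
\begin{equation}
\begin{aligned}
S&=\frac\beta nQ+2ne+\frac{er}{s}N-\gamma e^2,\\
Q&=2\epsilon+2\mu r+(n-1)(n+2\epsilon-rT),\\
N&=n-1+2\beta\mu r+(\epsilon-s)/n,\\
T&=\frac{(n+2)r}2-\frac{\epsilon(2+r)}s+\frac{(n+2)(1+r^2/2)+r(s-\epsilon)}{c-r}.
\end{aligned}\label{S}
\end{equation}
The set $r=0$ is invariant, and on it
\begin{equation}
\lambda=n+3,\qquad S=\beta(n-1+2\epsilon)+2ne-e^2 . \label{S0}
\end{equation}
The metric is recovered from $D\ln\omega=s$ and $h=r\omega$. It is Lorentzian wherever $n>0$, because $\omega_{qq}=mh/q^2$. The physical velocity $\bar v=av=\omega_q$ obeys
\begin{equation}
D\bar v=mh/q,\qquad dh/d\bar v=-q . \label{vel}
\end{equation}

\subsection{The solution which is regular at the comoving direction}

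In the variables $s$, $n_1=(n-1)/s$, $e_1=e/s$, $g$ the system is analytic at $s=0$, where it reduces to
\begin{equation}
\begin{gathered}
Dn_1=2(e_1-n_1),\qquad De_1=g-(3+\epsilon)e_1,\\
Dg=2+2\epsilon+3\epsilon n_1+(2+\epsilon)e_1-4g .
\end{gathered}
\end{equation}
The only equilibrium is
\begin{equation}
n_1=e_1=\frac{1+\epsilon}5,\qquad g=\frac{(3+\epsilon)(1+\epsilon)}5 . \label{start}
\end{equation}
The eigenvalue transverse to $s=0$ is $2$. The others are $-5$ and the roots of $x^2+(4+\epsilon)x+4$, which have negative real part. The unstable manifold is therefore an analytic graph over $s$, depending continuously on $\epsilon$.

For a smooth metric the four variables have limits as $q\to0$, so its orbit lies on this graph. Conversely, on the graph the equation $Ds=2\beta rs$ has a unique solution with $s/q^2\to1$, and this solution is analytic in $q^2$. Thus {\it for each $\epsilon$ there is exactly one smooth solution with the normalization (\ref{norm}), and it is analytic.} We call its maximal continuation the regular solution.

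Two properties of the regular solution are proved in Appendix A. First, as long as $n>1$,
\begin{equation}
n-1<\frac b2,\qquad e<\frac{ns}2,\qquad g<n+\frac{r+\epsilon}2 . \label{up}
\end{equation}
Second, as long as $\epsilon\ge-2r/5$,
\begin{equation}
g>0,\qquad e>0,\qquad n>1 . \label{low}
\end{equation}

\section{Self-accelerating solutions}

\subsection{Solution for exponential and power law expansion}

Let $0\le\epsilon\le1$. Then (\ref{up}) and (\ref{low}) hold on the whole orbit. We may use $\ln b$ as independent variable, since $D\ln b=n+1$. The bounds show that the orbit exists for all $b>0$, so $r\to0$.

The function $n$ is increasing. Suppose that it has a finite limit $n_\infty>1$. The orbit is then bounded, and its limit set is a nonempty invariant subset of $\{r=0,\ n=n_\infty\}$. By (\ref{sys}), invariance forces in turn $e=0$, $g=0$ and $S=0$. But (\ref{S0}) gives $S>0$ there. Hence $n\to\infty$.

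We now use the bounded variables $r$, $1/n$, $\hat e=e/n$, $\hat g=g/n$, and denote by a prime the derivative $m^{-1}D$ with respect to $\ell=-\ln h$. Since $d\ell/d\ln b=ns/(n+1)\geq s/2$, we have $\ell\to\infty$. The system is analytic near $r=1/n=0$, and on that plane it is
\begin{equation}
\hat e'=\hat g-\hat e-2\hat e^2,\qquad \hat g'=\tfrac12+2\hat e-\hat e^2-(1+2\hat e)\hat g .
\end{equation}
With $\Pi=\hat e^2+\frac12-\hat g$ this becomes
\begin{equation}
\Pi'=-(1+4\hat e)\Pi,\qquad \hat e'=\tfrac12-\hat e-\hat e^2-\Pi .
\end{equation}
The limit set consists of complete bounded orbits with $\hat e\ge0$. The first equation gives $\Pi=0$ on them, and the second then gives $\hat e=(\sqrt3-1)/2$. The four eigenvalues at this point are $-1$, $1-\sqrt3$, $-\sqrt3$ and $1-2\sqrt3$, so the convergence is exponential in $\ell$.

From $(\ln n)'=2\hat e/s$ we obtain $m\sim const\times h^{1-\sqrt3}$. Therefore $(\ln q)'=1/m$ is integrable, $q$ tends to a finite $q_0$, and $q_0-q\sim const\times h^{\sqrt3-1}$. By (\ref{vel}) the velocity tends to a finite $\bar v_0$, and
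\begin{equation}
h=q_0(\bar v_0-\bar v)-C(\bar v_0-\bar v)^{\sqrt3}\,[1+o(1)],\qquad C>0 . \label{root3}
\end{equation}
Thus $F$ is positive, analytic and Lorentzian for $\bar v<\bar v_0$ and vanishes at $\bar v=\bar v_0$. It defines a Finsler space-time. Moreover $\rho/n^2\to1+2\hat e=\sqrt3$, whence
\begin{equation}
R\sim\sqrt3\,H^2n^2/h^2\sim const\times H^2h^{-2\sqrt3}.
\end{equation}
This proves statement I.

By (\ref{root3}) no positive power of $F$ is smooth at the cone. Every geodesic with $p>0$, followed into the past, meets the singularity when $a=p/q_0$, after a finite proper time. These conclusions apply in particular to the exponential solution $\epsilon=0$, which has $z=-1/5$.

\subsection{Solution with unbounded momentum}

Let $\epsilon=-\eta$ with $0\le\eta<2/5$, and put $u=(n-1)/2$. We use a shooting argument of Wa\.zewski type \cite{Waz} for the function
\begin{equation}
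\Theta=e+u-\frac\eta2\ln n,\qquad D\Theta=mg .
\end{equation}
The regular solution starts from $\Theta=0$, inside the strip
\begin{equation}
\Theta_-\equiv\frac{5\eta-2r}8<\Theta<M ,
\end{equation}
where $M$ is a large constant.

Up to the first contact with the boundary of the strip we have $n>1$. For $r\ge5\eta/2$ this is (\ref{low}). For $r<5\eta/2$, a return to $n=1$ would give $e=\Theta>0$ and so $Dn>0$, which is impossible. Hence (\ref{up}) holds. We also have
\begin{equation}
u-\frac\eta2\ln n\le M . \label{nb}
\end{equation}
Indeed the left side increases with $n$, so when it first reaches $M$ we have $e\ge0$ and $\Theta\ge M$.

\medskip\noindent{\bf a) crossing of the upper boundary}\newline
At a first contact $\Theta=M$, (\ref{nb}) gives $e\ge0$, and (\ref{up}) gives $n>M$ and $r<1/(2n-1)$. Then $rT$ is bounded independently of $M\geq2$ and $\eta$, so $Q>0$ if $M$ is large. By (\ref{eterms}) also $S>0$. If $D\Theta$ vanished we would have $D^2\Theta=mS>0$, which is impossible at a first contact from below. The crossing is therefore transversal.

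\medskip\noindent{\bf b) crossing of the lower boundary}\newline
For $r\ge5\eta/2$, (\ref{low}) gives $\Theta>0\ge\Theta_-$. A first contact must thus have $r<5\eta/2$. In Appendix B we show that $D^2(\Theta-\Theta_-)<0$ at such a point whenever $D(\Theta-\Theta_-)=0$. This is impossible at a first contact from above, so this crossing is transversal too.

\medskip\noindent{\bf c) choice of $\eta$}\newline
By transversality, the values of $\eta$ for which the orbit first leaves through the upper boundary, and those for which it first leaves through the lower one, form two disjoint open subsets of $[0,2/5)$. The first contains $\eta=0$, by sec.6.1. For $\eta=2/5$, (\ref{start}) gives
\begin{equation}
\Theta-\Theta_-=\left(\frac{39}{250}-\frac14\right)s+O(s^2),
\end{equation}
which is negative for small $s$. By continuity the second set contains all $\eta$ close to $2/5$. Since an interval is connected, there is $\eta_*\in(0,2/5)$ whose orbit never reaches the boundary of the strip.

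On this orbit $n$ is bounded by (\ref{nb}), and then $e$ is bounded because $\Theta$ is. So $S$ is bounded, and so is $g$, since $\lambda\ge7/2$ by (\ref{basic}). The solution therefore exists for all $q$, and $r\to0$.

\medskip\noindent{\bf d) the light cone}\newline
Let $\eta=\eta_*$ and let $\Omega\subset\{r=0\}$ be the limit set of the orbit. It is compact and invariant, and $u\ge0$, $e\le n/2$ on it. Put $\Delta=u+e-\eta$, so that $D\Delta=ng+\eta e$. At a point of $\Omega$ where $D\Delta=0$, (\ref{sys}) and (\ref{S0}) give
\begin{equation}
\begin{aligned}
D^2\Delta&=nS+\eta e(3-2e)\\
&=2n\beta\Delta+e\,[2nu+3\eta-(n+2\eta)e]\\
&=[2n\beta-(n+2\eta)e]\,\Delta+e\,[3nu+2\eta(1-\eta)] .
\end{aligned}\label{D2}
\end{equation}
At the extrema of $u$ on $\Omega$ we have $e=0$, so $\min\Delta\le u-\eta\le\max\Delta$ everywhere on $\Omega$. Consequently $e\le0$ at a minimum of $\Delta$, and the second line of (\ref{D2}) shows that $\min\Delta\ge0$. Likewise $e\ge0$ at a maximum. Both brackets in the third line are positive, so $\max\Delta\le0$. It follows that $u=\eta$ on $\Omega$, that is $m\to1+2\eta_*$.

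We conclude that $h=q^{-1-2\eta_*+o(1)}$. By (\ref{vel}) the velocity tends to a finite $\bar v_0$, with $\bar v_0-\bar v=q^{-2-2\eta_*+o(1)}$. With $\epsilon_*=-\eta_*$ we obtain
\begin{equation}
a\propto(-t)^{1/\epsilon_*},\qquad h=(\bar v_0-\bar v)^{\theta+o(1)},\qquad
\theta=\frac{1-2\epsilon_*}{2-2\epsilon_*}\in\left(\frac12,\frac9{14}\right).
\end{equation}
This is a Finsler space-time whose light cone is approached only as $p\to\infty$, which proves statement II. Every timelike geodesic exists for the whole range $-\infty<t<0$ of cosmic time.

\section{Discussion}

Eq.(\ref{FE}) governs a homogeneous and isotropic Finslerian universe with no restriction on the size or the form of the anisotropy. Its comoving component (\ref{FE0}) relates the expansion to the parameter $z$, whose rate of change appears in the weak Randers model of \cite{SKS}.

The acceleration without dark energy proposed in \cite{SKS,PVFP} does occur in exact solutions with a light cone. The exponential model and the power laws $t^{1/\epsilon}$, $0<\epsilon\le1$, have a largest momentum, at which they are singular. An accelerating flat separated vacuum model which admits all momenta must therefore have $w_{\rm eff}<-1$. Sec.6.2 shows that such a model exists, with $-19/15<w_{\rm eff}<-1$. Its equation of state is selected by a boundary condition in momentum space, since the vacuum equation contains no adjustable constant.

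We have not proved that $\epsilon_*$ is unique, and we have not determined whether some power of $F$ is smooth on the cone of that solution. The solutions are empty, so no comparison with observations is attempted. The next step is to solve (\ref{FE}) with a gas and without separation of variables.

\appendix

\section{Appendix}

We prove (\ref{up}) and (\ref{low}). Both hold for small $q$ by (\ref{start}). In our range $1/2\le\mu\le1$ and $0\le\gamma-1\le r$. For $n\ge1$ it follows that
\begin{equation}
\begin{aligned}
N&\ge r-\tfrac25-s\ge-2s,\\
\lambda&=4-2(\gamma-1)s+(n-1)s(2-\gamma)\ge4-2rs+(n-1)s^2 .
\end{aligned}\label{basic}
\end{equation}
In particular $2n+rN/s-\gamma e\ge2n-2r-ns\ge0$ when $e\le ns/2$, so that
\begin{equation}
S\ge\beta Q/n\qquad\mbox{for}\quad0\le e\le ns/2 . \label{eterms}
\end{equation}
The inequality $n-1\le b/2$ can also be written as $(2n-1)r\le1$, or as $(n-1)/s\le n-\frac12$.

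\medskip\noindent{\bf a) the upper bounds}\newline
Put $\bar g=n+(r+\epsilon)/2$ and $\epsilon_+=\max(\epsilon,0)$. Consider a first point, with $n>1$, where one of (\ref{up}) becomes an equality.

Suppose that $g=\bar g$ there. From (\ref{S}),
\[
Q\le n(n-1)+2r+\epsilon_+\left[2+(2+r^2)(n-1)/s\right]\le n(n-1)+2r+\epsilon_+(2n+1+r/2).
\]
We also have
\[
erN/s-\gamma e^2\le n(1+r)/2+\epsilon_+r/2 .
\]
For $e\ge0$ this follows from $N\le2n+\epsilon_+/n$ and $nr\le(1+r)/2$. For $e<0$ the left side is at most $2r|e|-e^2\le r^2$. Since $D\bar g=2ne-\beta rs$, we get $D(\bar g-g)\ge\Phi_1-\Phi_2$, where
\begin{align*}
\Phi_1&=[4-2rs+(n-1)s^2]\,\bar g,\\
\Phi_2&=\tfrac12(n^2-1)+2r+\tfrac12n(1+r)+\beta rs+\epsilon_+(n+2+r).
\end{align*}
Write $\Phi_i=\Phi_i|_{n=1}+(n-1)\Psi_i$. As $2\epsilon-\epsilon_+(3+r)\ge-1-r$,
\[
(\Phi_1-\Phi_2)|_{n=1}\ge\tfrac52-\tfrac32r-5rs=1-\tfrac72s+5s^2>0 .
\]
From $ns\ge n-1$ we have $ns^2\ge(n-1)^2/n\ge n/2-3/5$, and therefore
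\[
\Psi_1=4-2rs+s^2\bar g\ge\frac n2+\frac{27}{10},\qquad
\Psi_2=\frac{n+2+r+rs}{2}+\epsilon_+\le\frac n2+\frac{21}8 .
\]
Hence $D(\bar g-g)>0$, which is impossible at a first contact. So $g<\bar g$ at the point considered.

If $e=ns/2$ there, then $D(ns/2-e)=m(\bar g-g)>0$. If $n-1=b/2$, then $r=1/(2n-1)$ and $D(b/2-n)\ge b(\beta-n^2r)=br(n-1)/2>0$. Both are impossible as well, and (\ref{up}) follows.

\medskip\noindent{\bf b) the lower bounds}\newline
Up to and including a first zero of $g$, (\ref{sys}) gives $e>0$ and $n>1$, so (\ref{up}) holds. At that zero $Dg=S\ge\beta Q/n$. It suffices to show that $Q>0$ when $1\le n\le1+s/(2r)$ and $\epsilon\ge-2r/5$. We write
\begin{align*}
Q={}&2\epsilon+2r+(n-1)\left[n-\frac{(n+2)r^2}2+\frac{\epsilon(2+r^2)}s+\epsilon r(\gamma-1)\right]\\
&-(\gamma-1)\left\{2s+(n-1)\left[(n+2)(1+r^2/2)+rs\right]\right\},
\end{align*}
and denote by $Q_0,\gamma_0$ the values at $\epsilon=0$. Then
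\begin{align*}
(4-r)Q_0&=6r+(n-1)\left[2ns(2+r)-2r-4r^2-r^2s\right]\\
&\ge6r+(n-1)\left[s(4-r^2)-6r^2\right].
\end{align*}
For $\epsilon\ge0$ we use $\gamma-\gamma_0\le2\epsilon r/3$ and $(n+2)r\le3$ to find
\[
Q-Q_0\ge\epsilon\left\{2-\tfrac43rs+(n-1)\left[(2+r^2)r/s-\tfrac23r^2s\right]\right\}\ge0 .
\]
For $-2r/5\le\epsilon<0$ we have $\gamma\le\gamma_0$. In both cases
\[
Q\ge Q_0-\frac{2r}5\left\{2+(n-1)\left[\frac{2+r^2}s+\frac{r^2}{4-r}\right]\right\}.
\]
These estimates bound $10r(4-r)Q$ from below by an affine function of $n$. At $n=1$ this function equals $28r^2+8r^3>0$. At $n=1+s/(2r)$ it equals
\[
20-56r+17r^2+38r^3-r^4=r^3s+37r\left(r-\tfrac12\right)^2+\left(54r^2-\tfrac{261}4r+20\right),
\]
which is positive because the last quadratic has negative discriminant. Thus $Q>0$, and (\ref{low}) follows.

\section{Appendix}

We prove the inequality used in sec.6.2(b). Let $0<r\le5\eta/2\le1$, $u\ge0$ and $\Theta=\Theta_-$, so that $0\le\Theta/s\le5\eta/8\le1/4$. We have $D(\Theta-\Theta_-)=m\,(g-\beta r/2n)$. Where this vanishes,
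\begin{equation}
s^{-1}D^2(\Theta-\Theta_-)=nS-\tfrac r2\left[\beta(\lambda-2\beta s)-e\right]. \label{B1}
\end{equation}

From $\ln n\le(n^2-1)/2n=2u\beta/n$ we get
\[
e\le\bar e\equiv\Theta-(1-\eta\beta/n)u\le\Theta .
\]
By (\ref{basic}) the coefficient of the term linear in $e$ in (\ref{S}) is positive. Hence
\begin{equation}
nS\le2n\bar J+r\left[2\beta\mu-2u\beta T+\bar e\,nN/s\right],\qquad \bar J=n\bar e+\beta(u-\eta). \label{B2}
\end{equation}
Here $\bar J=n\Theta-\eta-(1-\eta)u^2$. We use $1-\eta\ge3\eta/2$, and then $\eta\ge2r/5$ together with the positivity of the quadratic below, to obtain
\begin{equation}
\bar J\le-\frac{nr}4-\eta\left(\frac38-\frac54u+\frac32u^2\right)\le-\frac25r-\frac35ru^2\le-\frac25r . \label{B3}
\end{equation}

Next, $nN=n(n-1)+n(n+1)\mu r-\eta-s$ satisfies
\[
-\eta-s\le nN\le2\mu r-s+2u\,[n+(n+2)r].
\]
Therefore
\[
\bar e\,nN/s\le\tfrac12\mu r-\Theta+\tfrac54\eta un+\tfrac12u(n+2)r+u(1+\eta/s),
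\]
while (\ref{S}) gives
\[
2u\beta T\ge u\beta(n+2)r+4\eta u\beta/s+u .
\]
Since $n\le2\beta$ and $\beta\ge1$, the square bracket in (\ref{B2}) is at most $2\beta\mu+\mu r/2-\Theta-u\beta r$.

Finally $\lambda-2\beta s=2+2\mu r-2us(\gamma-1)\ge2(1+\mu r-ur)$. We insert these bounds and (\ref{B3}) in (\ref{B1}). As $\mu(4-r)\le4(c-1)/c\le16/5$ for $4\le c\le5$,
\begin{equation}
s^{-1}D^2(\Theta-\Theta_-)\le-\frac45nr+\beta r\left[\frac{\mu(4-r)}2-1\right]\le r\left(\frac35\beta-\frac45n\right)<0 .
\end{equation}

\end{document}
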